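# A short proof of the Boudabbous–Pouzet theorem on twelve unavoidable tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boudabbous and Pouzet found twelve infinite acyclically indecomposable tournaments, one of which is contained in every infinite acyclically indecomposable tournament. We prove this unavoidability in about a page, using only Ramsey's theorem for pairs. We also give short proofs that the twelve are acyclically indecomposable and pairwise incomparable. The same argument gives the finite version of the theorem with an explicit bound.

## 1. The theorem

We write $u\to v$, and say that $u$ *beats* $v$, when $uv$ is an arc. A *triangle* is always a cyclic triangle. A tournament with no triangle is *acyclic*; equivalently, its arc relation is transitive. "Contains" means "has a subtournament isomorphic to".

A vertex $w$ *splits* a set $M$ if $u\to w\to u'$ for some $u,u'\in M$. A *module* (or autonomous set) is a set containing every vertex that splits it. A tournament is *acyclically indecomposable* if it has no acyclic module with more than one vertex.

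Let $\omega$ and $\omega^*$ denote $\mathbb N$ with its usual order and with the reverse order. For a linear order $C$, a *ladder over $C$* is a tournament on distinct vertices $a_i,b_i$ $(i\in C)$ specified by three signs $\alpha,\beta,\gamma$. We have $a_i\to b_i$ for all $i$, and for $i<_Cj$,

$$
a_i\to a_j,\qquad a_i\to b_j\iff\alpha=+,\qquad b_i\to a_j\iff\beta=+,\qquad b_i\to b_j\iff\gamma=+ .
$$

The $a$'s and the $b$'s form its two *columns*, each of which is acyclic. There are eight ladders over $C$.

| $\alpha\beta\gamma$ | ladder |
|---|---|
| $+++$ | acyclic: ordered by index, with $a_i$ before $b_i$ |
| $+-+$ and $+--$ | acyclic: every $a$ beats every $b$ |
| $--+$ | called $T[C]$ |
| $++-$ | called $U[C]$ |
| $-++$ | called $H[C]$ |
| $-+-$ | called $K[C]$ |
| $---$ | see Lemma 2 |

We need two more tournaments.

* $V[C]$ is the ladder $+++$ together with a vertex $v$ such that $b_i\to v\to a_i$ for all $i$.
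* $C_3[C]$ consists of disjoint triangles $\Delta_i$ $(i\in C)$, where every vertex of $\Delta_i$ beats every vertex of $\Delta_j$ for $i<_Cj$.

Let $\mathfrak B$ consist of the twelve tournaments

$$
C_3[C],\ V[C],\ T[C],\ U[C],\ H[C],\ K[C]\qquad (C\in\{\omega,\omega^*\}),
$$

with the vertex $a_0$ deleted from $K[\omega]$. These are the twelve tournaments of [1].

**Theorem** (Boudabbous and Pouzet [1]).

* **(a)** *Every infinite acyclically indecomposable tournament contains a member of $\mathfrak B$.*
* **(b)** *Every member of $\mathfrak B$ is acyclically indecomposable.*
* **(c)** *No member of $\mathfrak B$ contains another.*

Parts (a) and (b) are Theorem 2 of [1], and (c) shows that the list cannot be shortened. The substance of the theorem is (a).

### Previous work

The only earlier proof of (a) that I know is the original one. It first shows that any two vertices lie in a triangle, a diamond or a double diamond. After an application of Ramsey's theorem, each of these three configurations is treated by a separate lemma. The configurations are indexed by pairs of integers, so they are made uniform by Ramsey's theorem for quadruples. In the arXiv version, this analysis takes fifteen claims, with one further case left to the reader. Oudrar and Pouzet [4] later obtained analogous theorems for graphs and for ordered structures.

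Balogh, Bollobás and Morris [2] proved a finite counterpart while determining the least exponential growth rate of a hereditary class of tournaments. Their proof uses a maximal transitive subtournament, several pigeonhole arguments, the Erdős–Szekeres theorem and Ramsey's theorem. It produces large finite subtournaments and does not give (a). For instance, finite subtournaments cannot distinguish $T[\omega]$ from $T[\omega^*]$.

### What is new

The contribution is the proof of (a) in Section 2. We apply Ramsey's theorem for pairs twice: once to find a chain, and once to make five sequences of vertices homogeneous. One observation then replaces all three cases of [1]. If $V[\omega]$ and the non-acyclic ladders are absent, then *a sequence that splits two interleaved sequences is interleaved with them*. There is no case analysis beyond the table above.

Some ingredients come from earlier work.

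* The list of ladders is from [1], and Lemma 1 is a compressed form of one direction of its separation lemma.
* Attaching witnesses to consecutive pairs of a chain, and using the absence of $V$ as in Step 2 below, both occur in [2].
* Growing a module by adding vertices that split it is standard; compare the chains of [3].

No result of these papers is assumed.

## 2. Proof of (a)

For an arc $x\to y$, put $I(x,y)=\{x,y\}\cup\{z: x\to z\to y\}$.

**Lemma 1.** *If $x\to y$ in an acyclically indecomposable tournament, then some triangle has at least two vertices in $I(x,y)$.*

*Proof.* We may assume that $I=I(x,y)$ is acyclic. Then it is not a module, so $u\to w\to u'$ for some $u,u'\in I$ and $w\notin I$. Since $w\notin I$, we have $w\to x$ or $y\to w$. In the first case $u\ne x$, and $x\to u\to w\to x$. In the second case $u'\neq y$, and $u'\to y\to w\to u'$. ∎

Consider a family of sequences of vertices, each indexed by $\mathbb N$. Call it *homogeneous* if, for any members $a,b$ (possibly equal), which of

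$$
a_m\to b_n,\qquad a_m=b_n,\qquad b_n\to a_m
$$

holds depends only on whether $m<n$, $m=n$ or $m>n$.

Every finite family becomes homogeneous on passing to a suitable common subsequence. Indeed, colour each pair $m<n$ by the pattern of arcs and equalities among the terms with indices $m$ and $n$, and apply Ramsey's theorem [5]: every finite colouring of the pairs of an infinite set is constant on the pairs of some infinite subset.

In this section all ladders are over $\omega$ or $\omega^*$.

**Lemma 2.** *Two distinct nonconstant sequences in a homogeneous family induce a ladder. Every non-acyclic ladder contains a member of $\mathfrak B$.*

*Proof.* By homogeneity, a nonconstant sequence has no repeated term. The two sequences $a,b$ also share no term. Indeed, $a_m=b_n$ gives $a_0=b_2=a_1$ if $m<n$, gives $b_0=a_2=b_1$ if $m>n$, and gives $a=b$ if $m=n$. Name the sequences so that $a_n\to b_n$, and choose $C\in\{\omega,\omega^*\}$ so that $a_i\to a_j$ for $i<_Cj$. They now form a ladder over $C$.

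For the second statement, the table leaves only the ladder $---$. In it, $b_j\to a_i$ if and only if $i<_Cj$. Put

$$
(a'_n,b'_n)=(b_{n+1},a_n)\ \text{ if } C=\omega,\qquad (a'_n,b'_n)=(b_n,a_{n+1})\ \text{ if } C=\omega^*.
$$

Let $D$ be the reverse of $C$. For $i<_Dj$ we have $a'_i\to a'_j$ and $b'_j\to b'_i$. Moreover, $a'_i\to b'_j$ if and only if $i\le_D j$. This is $U[D]$. ∎

**Proof of (a).** Let $G$ be infinite and acyclically indecomposable. By Lemma 2, it suffices to find in $G$ a non-acyclic ladder, some $V[C]$, or some $C_3[C]$, with $C\in\{\omega,\omega^*\}$.

This goal is unchanged when all arcs are reversed. Reversal preserves homogeneity, so it takes ladders to ladders. It also exchanges $V[\omega]$ with $V[\omega^*]$, and $C_3[\omega]$ with $C_3[\omega^*]$. By Ramsey's theorem, we may therefore assume that $G$ has an acyclic subtournament

$$
x_0\to y_0\to x_1\to y_1\to\cdots .
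$$

Suppose that $G$ does not contain $V[\omega]$ and that every ladder in $G$ is acyclic. We shall find $C_3[\omega]$.

By Lemma 1, choose triangles $p_n\to q_n\to r_n\to p_n$ with $p_n,q_n\in I(x_n,y_n)$. Pass to a subsequence on which the family $\{x,y,p,q,r\}$ is homogeneous. Below, $a,b,c,z$ denote members of this family.

* Write $a\rightsquigarrow b$ if $a_m\to b_n$ whenever $m<n$.
* Write $a\sim b$, and call $a,b$ *interleaved*, if each of $a_m,b_m$ beats each of $a_n,b_n$ whenever $m<n$.

Thus $\sim$ is symmetric, $x\sim x$ and $x\sim y$.

**Step 1.** *If $a\sim b$, then no vertex $v$ satisfies $b_n\to v\to a_n$ for all $n\ge1$.*

Otherwise $v$ and the chain $a_1,b_2,a_3,b_4,\dots$ form $V[\omega]$.

**Step 2.** *If $a\sim b$ and $c\rightsquigarrow a$, then $c\rightsquigarrow b$. Consequently $\sim$ is transitive.*

By homogeneity, $c_0$ stands in the same relation to all of $b_1,b_2,\dots$. It cannot equal them all, since they are distinct. It cannot be beaten by them all, by Step 1. So it beats them all, and $c\rightsquigarrow b$.

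Now let $a\sim b\sim c$. Then $c\rightsquigarrow b$ gives $c\rightsquigarrow a$, and $a\rightsquigarrow b$ gives $a\rightsquigarrow c$. We already have $a\rightsquigarrow a$ and $c\rightsquigarrow c$, so $a\sim c$.

**Step 3.** *If $a\sim b$ and $a_n\to z_n\to b_n$ for all $n$, then $z\sim a$.*

By Step 1, with $a$ and $b$ exchanged, $z$ is not constant. So $z$ forms a ladder with each of $a$ and $b$, and both ladders are transitive by assumption. For $m<n$ we have

$$
z_m\to b_m\to b_n .
$$

Hence $z\rightsquigarrow b$, and Step 2 gives $z\rightsquigarrow a$. For $m<n$ we now have

$$
a_m\to z_m\to a_n\to z_n ,
$$

and transitivity of this ladder gives $z\sim a$.

**Conclusion.** By homogeneity, either $p=x$, or $p=y$, or $x_n\to p_n\to y_n$ for all $n$. So $p\sim x$, using Step 3 in the last case. Likewise $q\sim x$, and hence $q\sim p$. Since $q_n\to r_n\to p_n$, Step 3 gives $r\sim q$.

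Thus $p,q,r$ are pairwise interleaved. This says exactly that the triangles $\{p_n,q_n,r_n\}$ form $C_3[\omega]$. ∎

## 3. Checking the list

**Proof of (b).** Suppose that $M$ is an acyclic module with at least two vertices in a member of $\mathfrak B$. No two vertices of $M$ lie on a common triangle, since the third vertex would split them and so belong to $M$.

*The tournaments $C_3[C]$.* Take $u\to u'$ in $M$. They lie in different triangles. The vertex that $u$ beats in its own triangle splits $\{u,u'\}$, so it belongs to $M$, a contradiction.

*The tournaments $V[C]$.* The vertex $v$ lies on a triangle with every other vertex, so $v\notin M$. Hence $M$ is an interval of the remaining chain and contains two consecutive vertices. These are split by $v$, a contradiction.

*The tournaments $K[\omega]-a_0$ and $K[\omega^*]$.* If $i<_Cj$ and $u\in\{a_i,b_i\}$, then $u\to a_j\to b_j\to u$. So any two vertices lie on a triangle, a contradiction.

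*The tournaments $T[C]$, $H[C]$ and $U[C]$.* Let $i<_Cj$. In $T$ and $H$, both $a_ia_jb_j$ and $a_ib_ib_j$ are triangles. In $U$, the triple $b_ia_jb_j$ is a triangle, and $b_i$ splits $\{a_i,a_j\}$. So in each case $M$ has at most one vertex in each column, and $M=\{a_m,b_n\}$ for some $m,n$.

Take an integer $k>m,n$. If $C=\omega$, then $b_k$ splits $M$, because $\alpha\ne\gamma$. If $C=\omega^*$, then $b_n\to a_k\to a_m$ in $T$ and $H$, while $b_n\to b_k\to a_m$ in $U$. Thus $M$ is not a module. ∎

**Proof of (c).** A *ray* is an acyclic set of order type $\omega$ or $\omega^*$. Given disjoint rays $A,B$, say that $A$ *wins* (W) if each of its vertices beats all but finitely many vertices of $B$. Say that $A$ *loses* (L) if each of its vertices beats only finitely many vertices of $B$.

If each of the two rays wins or loses, label each by its type and its outcome. Call the unordered pair of labels the *signature*. It is unchanged on passing to infinite subsets of the rays.

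Call the signatures $\{\omega\mathrm W,\omega\mathrm W\}$ and $\{\omega^*\mathrm L,\omega^*\mathrm L\}$ *trivial*. Only these occur inside a single ray, in $C_3[C]$, or in $V[C]$. Indeed, after deleting $v$ in the last case, either all in-degrees are finite or all out-degrees are finite.

For the other eight members, the signature of the two columns is read off from the signs.

| | $T$ | $U$ | $H$ | $K$ |
|---|---|---|---|---|
| $C=\omega$ | $\omega\mathrm L,\ \omega\mathrm L$ | $\omega\mathrm W,\ \omega^*\mathrm W$ | $\omega\mathrm L,\ \omega\mathrm W$ | $\omega\mathrm L,\ \omega^*\mathrm W$ |
| $C=\omega^*$ | $\omega^*\mathrm W,\ \omega^*\mathrm W$ | $\omega^*\mathrm L,\ \omega\mathrm L$ | $\omega^*\mathrm L,\ \omega^*\mathrm W$ | $\omega^*\mathrm L,\ \omega\mathrm W$ |

These eight signatures are distinct and nontrivial. Each is the only nontrivial signature in its tournament, since any ray can be shrunk to lie in one column.

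Now suppose that $X$ embeds in $Y$, where $X,Y\in\mathfrak B$.

If $Y$ is one of these eight, then $X$ meets both columns of $Y$ in infinite sets. Otherwise the vertices of $X$ with sufficiently large index would form an infinite acyclic module of $X$, contrary to (b). So the signature of $Y$ occurs in $X$, and $X=Y$.

If $Y$ is $C_3[C]$ or $V[C]$, then $X$ has only trivial signatures and all its rays have type $C$. So $X$ is also $C_3[C]$ or $V[C]$. Any two triangles of $C_3[C]$ are disjoint, whereas any two triangles of $V[C]$ meet. Again $X=Y$. ∎

## 4. Two consequences

The finite version of the theorem is proved in [1, Theorem 3] by compactness. The argument of Section 2 gives it directly, with a bound. Write $[n]$ for an $n$-element linear order.

**Corollary 3.** *There is an absolute constant $c$ such that, for every $n\geq1$, every acyclically indecomposable tournament with at least $2^{2^{cn}}$ vertices contains one of $C_3[n]$, $V[n]$, $T[n]$, $U[n]$, $H[n]$, $K[n]$.*

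*Proof.* We use two standard Ramsey bounds. A tournament on $2^t$ vertices contains an acyclic one on $t$ vertices. For $k\ge2$, a $k$-colouring of the pairs of a set of size $k^{kt}$ has a monochromatic subset of size $t$.

The colouring in Section 2 compares ten terms, so it has at most $k=3^{45}$ colours. Put $R=k^{k(2n+1)}$. Among $2^{2R}$ vertices we find a chain with $R$ pairs $x_i,y_i$. After choosing the triangles, we obtain a homogeneous family $\{x,y,p,q,r\}$ indexed by $0,\dots,2n$.

Assume that $V[n],T[n],U[n],H[n],K[n]$ are absent. The proof of Lemma 2 loses at most one index, so every ladder over these $2n+1$ indices is acyclic. Step 1 holds because $v,a_1,b_2,\dots,a_{2n-1},b_{2n}$ would form $V[n]$. The remaining steps are unchanged and yield $C_3[2n+1]$. ∎

The *profile* $\varphi_G(N)$ counts the $N$-vertex subtournaments of $G$ up to isomorphism. For completeness we derive the gap in its growth that motivated [1]. Sharper estimates on both sides of the gap are in [1, 2].

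**Corollary 4.** *For every tournament $G$, exactly one of the following holds.*

1. *The vertex set is a union of finitely many disjoint acyclic modules, and $\varphi_G$ is bounded by a polynomial.*
2. *$G$ contains a member of $\mathfrak B$, and $\varphi_G(N)\ge 2^{\lfloor N/4\rfloor}/N$ for all $N\ge4$.*

*Proof.* The two growth estimates are incompatible, so at most one alternative holds.

The union of two intersecting acyclic modules is a module. It is acyclic, because a triangle in the union would have two vertices, and hence all three, in one of the modules. Directed unions of acyclic modules are also acyclic modules. So the maximal acyclic modules partition the vertex set.

If there are $d<\infty$ parts, a finite subtournament is determined by its number of vertices in each part. Thus $\varphi_G(N)\le(N+1)^d$.

Otherwise, choose one vertex from each part. The resulting tournament is acyclically indecomposable, since an acyclic module in it expands to an acyclic module of $G$. By (a), $G$ contains a member of $\mathfrak B$. It remains to count subtournaments. Put $s=\lfloor N/4\rfloor$.

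In $C_3[C]$, take $s$ whole triangles and one vertex from each of $N-3s$ other triangles. The possible orders of these pieces give $\binom{N-2s}{s}\ge2^s$ nonisomorphic tournaments.

Every other member contains a ladder with $m=N-s-1$ indices, together with a vertex $w$ that beats all its $a$'s and is beaten by all its $b$'s. For $w$, take $v$ in $V$, a $C$-earlier $a$ in $T,H,K$, and a $C$-earlier $b$ in $U$. Keep $w$, all $m$ of the $a$'s, and any $s$ of the $b$'s.

Once $w$ is marked, the $a$'s and their order are determined. Each $b_i$ is then identified by the $a_j$ that it beats: those with $j<_Ci$ in $T$, those with $j>_Ci$ in $U$ and $V$, and those with $j\ne i$ in $H$ and $K$. There are at most $N$ ways to mark a vertex, so $\varphi_G(N)\ge\binom ms/N\ge 2^s/N$. ∎
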